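\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\la}{\mathfrak{a}}
\newcommand{\lc}{\mathfrak{c}}
\newcommand{\lf}{\mathfrak{f}}
\newcommand{\lk}{\mathfrak{k}}
\newcommand{\lp}{\mathfrak{p}}
\newcommand{\lt}{\mathfrak{t}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\tg}{\widehat{\g}}
\newcommand{\TG}{\widehat{G}_0}
\newcommand{\THo}{\widehat{H}_0}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
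\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\begin{document}

\title[The Hitchin--Kostant--Rallis section]
{Invariant line subbundles and the Hitchin--Kostant--Rallis section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garc\'ia-Prada, Pe\'on-Nieto and Ramanan constructed sections of the Hitchin map on the moduli space of $L$-twisted $G$-Higgs bundles, for $G$ a real reductive Lie group. We give a short proof of their theorem. One elementary lemma on line subbundles yields stability, polystability and the isomorphisms of the Higgs bundles involved, at every point of the section and for all groups at once. Neither the Hitchin--Kobayashi correspondence nor the openness of stability is used. We also make the statement precise in three places, and show by examples that this is necessary.
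\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(G,H,\theta,B)$ be a \textbf{strongly reductive Lie group}, with maximal compact subgroup $H$ and Cartan decomposition $\g=\h\oplus\m$. Fix a compact Riemann surface $X$ of genus $g$, with canonical bundle $K$, and a holomorphic line bundle $L$ of degree $d_L$. An \textbf{$L$-twisted $G$-Higgs bundle} consists of a holomorphic principal $H^\C$-bundle $E$ and a Higgs field $\varphi\in H^0(X,E(\m^\C)\otimes L)$. For each parameter $\zeta\in i\z(\h)$, the $\zeta$-polystable ones form a moduli space $\cM^\zeta_L(G)$. Generators of the ring $\C[\m^\C]^{H^\C}$, of degrees $m_1,\dots,m_a$, give the \textbf{Hitchin map}
$$
h_L:\cM_L^\zeta(G)\to B_L(G)=\bigoplus_{i=1}^aH^0(X,L^{m_i}).
$$

For complex groups and $L=K$, Hitchin \cite{Hi} found a section of this map by globalising Kostant's slice \cite{Kos}. Garc\'ia-Prada, Pe\'on-Nieto and Ramanan \cite{GPR} did the same for real groups, with the slice of Kostant and Rallis \cite{KR}. Their theorem involves a principal homomorphism $\rho':\sll(2,\R)\to\g$, the maximal connected split subgroup $\TG\leq G$, and the index
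$$
N=[\Gamma^\theta:\Ad(H^\C)],
$$
where $\Gamma$ is the group of inner automorphisms of $\g^\C$. We prove it in the following form (Theorem \ref{main}). Here $i\so(2)$ is identified with $\R$, and condition (I) says that $\rho'$ and its sign changes integrate to $\SL(2,\R)$, as they do for every linear group.

\begin{thm*}
Let $G$ be strongly reductive and satisfy \textup{(I)}, and let $d_L>0$. Let $\alpha\in i\so(2)$ satisfy $\rho'(\alpha)\in i\z(\h)$ and $|\alpha|<d_L/2$. A square root of $L$ determines a section of $h_L:\cM_L^{\rho'(\alpha)}(G)\to B_L(G)$ for each of the $N$ cosets in $\Gamma^\theta/\Ad(H^\C)$. They have these properties.
\begin{enumerate}
\item[1.] For quasi-split $G$ their values are stable, and are smooth points if $Z(G)=Z_G(\g)$ and $d_L\geq 2g-2$.
\item[2.] For all other $G$ their values are strictly polystable.
\item[3.] The Higgs fields are regular at every point of $X$.
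\item[4.] The sections lift to $\cM_L^{\rho'(\alpha)}(\TG)$.
\item[5.] For a split real form, $L=K$ and $\alpha=0$, they lift Hitchin's section.
\item[6.] The $N$ lifts in 4 have pairwise disjoint images. If $G$ is quasi-split, so do the $N$ sections themselves.
\end{enumerate}
\end{thm*}

The bound $d_L\geq 2g-2$ of \cite{GPR} is thus needed only for smoothness. In three respects the statement is more careful than the printed one. Integrability of $\rho'$ is used there for all groups, but can fail for non-linear ones. Restrictions on $d_L$ and $\alpha$ appear there only as a standing convention, with a one-sided bound on $\alpha$ (for which see the last sentence of Theorem \ref{main}). Finally, if $G$ is not quasi-split, some of the $N$ sections can coincide in the moduli space for $G$; we determine exactly which do. Section \ref{sec sharp} shows that the theorem is false if any of these three precautions is dropped.

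The proof in \cite{GPR} transports a solution of the Hitchin equations from $\SL(2,\R)$ to $G$ and shows it to be irreducible. This gives stability over $0\in B_L(G)$, which is then spread by openness and scaling, as in \cite{Hi}. Disconnected groups, non quasi-split groups and $\alpha\neq0$ each require a further argument. The closest algebraic proof is due to Fernandez Herrero and Zhang \cite{FZ}, for the analogue of complex groups and $L=K$. They analyse invariant subbundles of the adjoint Higgs bundle over $0$, and again conclude by openness and scaling.

Here the Higgs bundle over an arbitrary point of the base is treated directly. In every representation, its invariant \emph{line} subbundles have degree at most zero, and those of degree zero are spanned by constant $\sll_2$-invariant vectors (Lemma \ref{key}). Applied to the Pl\"ucker lines of a parabolic reduction, this settles all the questions of stability. Applied to the line spanned by an isomorphism, it gives simplicity and the count of sections. The inequality in the lemma is the familiar filtration estimate for opers. The equality case rests on the relation $\ker e\cap\operatorname{im}f=0$, which also underlies the normal form of opers \cite{BD} and the global Slodowy slices of Collier and Sanders \cite{CS}.

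Section \ref{sec lie} contains the Lie theory. Section \ref{sec slice} proves what is needed about the Kostant--Rallis slice, and Section \ref{sec higgs} recalls the definitions on Higgs bundles. These two sections are not original. The lemma and the theorem are proved in Section \ref{sec main}. No result of \cite{GPR} is used. Besides textbook Lie theory, we quote the results behind the definitions of $\TG$, $N$ and $h_L$, and the usual criterion for a point of the moduli space to be smooth.

\section{Principal triples and maximal split subgroups}\label{sec lie}

\subsection{Principal triples}
Strong reductivity means the following \cite[VII.2]{K}. The Lie algebra $\g$ is reductive, with $\pm1$-eigenspaces $\h,\m$ for the involution $\theta$. The subgroup $H$ is compact with Lie algebra $\h$, and $H\times\exp\m\to G$ is a diffeomorphism. The symmetric form $B$ is invariant under $G$ and $\theta$, negative definite on $\h$ and positive definite on $\m$. Finally, $\Ad(G)\subset\Gamma$. In particular $H^\C$ fixes the centre of $\g^\C$ pointwise and preserves each simple ideal. We write $\lc_V(v)$ for the centraliser of $v$ in $V$, and $\z_\m=\z(\g)\cap\m$.

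Let $\la\subset\m$ be maximal abelian, of dimension $a$. The group is \textbf{quasi-split} if $\lc_\g(\la)$ is abelian. Let $\lambda_1,\dots,\lambda_r$ be simple restricted roots, with $B$-duals $h_i\in\la$, and define $w\in\la\cap[\g,\g]$ by $\lambda_i(w)=2$. Then $\lc_\g(w)=\lc_\g(\la)$. Being a sum of positive coroots, $w=\sum c_ih_i$ with $c_i>0$. Choose $y_i\in\g_{\lambda_i}$ with $B(y_i,\theta y_i)=-c_i$, and put $y=\sum y_i$. Since $[y_i,\theta y_j]=-\delta_{ij}c_ih_i$, the triple $(y,w,-\theta y)$ is the image of the standard basis under a homomorphism
$$
\rho':\sll(2,\R)\to\g .
$$
Call its image $\s$. The elements
$$
x=\tfrac i2(y+\theta y),\qquad
e=\tfrac12\big(w-i(y-\theta y)\big),\qquad
f=\tfrac12\big(w+i(y-\theta y)\big)
$$
form a \textbf{principal normal triple}: $x\in i\h$, $e,f\in\m^\C$, and
$$
[x,e]=e,\qquad [x,f]=-f,\qquad [e,f]=2x,\qquad e+f=w.
$$
The eigenvalues of $x$ in a representation are called \textbf{weights}. The weights of $\g^\C$ are integers, as $2x$ is conjugate to $w$ in $\s^\C$. We identify $i\so(2)$ with $\R$ so that $\rho'(\alpha)=2\alpha x$.

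Let $\tg$ be the subalgebra generated by $\la$ and $\s$. The \textbf{maximal connected split subgroup} $\TG$ is the corresponding analytic subgroup. Let $Q\cong\{\pm1\}^r$ be the $2$-torsion of the torus $\exp(\ad\la^\C)\subset\Gamma$. By \cite[Propositions 23 and 1]{KR}:
\begin{itemize}
\item $\tg$ is a split reductive algebra with Cartan subalgebra $\la$, whose roots are the indivisible restricted roots of $\g$;
\item $\Gamma^\theta$ is the product of $Q$ and its identity component.
\end{itemize}
So $\tg$ and $\g$ have the same restricted Weyl group $W(\la)$, and $\Gamma^\theta/\Ad(H^\C)$ is a quotient of $Q$.

An element $q\in Q$ changes the signs of some $y_i$. Thus $q\rho'$ is another instance of the same construction, with the same $\tg$, and whatever we prove for $\rho'$ holds for $q\rho'$. The integrability condition is
\begin{equation}\tag{I}
\exp(4\pi i\,qx)=1\ \text{ in } H\qquad\text{for all }q\in Q.
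\end{equation}

Under (I), the analytic subgroup $\THo$ with Lie algebra $\tg\cap\h$ is compact. Indeed, it is the product of a compact group and a vector group. A homomorphism $\THo\to\R$ kills the circles generated by the $\sum\pm(y_i+\theta y_i)$, so its differential kills the $y_i+\theta y_i$, which generate $\tg\cap\h$. Hence the connected group $\TG$ is strongly reductive for the restricted Cartan data, and it satisfies (I).

\subsection{The centraliser of a principal triple}
Let $C$ be the centraliser of $\s$ in $\Gamma^\theta$. An element of $\m$ commuting with $w$ and $y$ lies in $\la$ and is killed by every $\lambda_i$. Therefore
\begin{equation}\label{eq cm}
\lc_\m(\s)=\z_\m .
\end{equation}

\begin{lm}\label{centraliser}
\mbox{}
\begin{enumerate}
\item[1.] $C$ fixes $\tg$ pointwise.
\item[2.] If $G$ is quasi-split, then $C=1$.
\item[3.] Otherwise, $\lc_\h(\s)\not\subset\z(\g)$.
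\end{enumerate}
\end{lm}

\begin{proof}
The centraliser of $w$ in $\Gamma$ is the centraliser of a torus, so it is connected. It therefore fixes the centre of $\lc_\g(w)$, which contains $\la$. This gives 1. In the quasi-split case it fixes all of $\lc_\g(w)$. This subspace generates $\g$ as an $\s$-module, because the weights are integers, and 2 follows.

For 3, note that $\dim\lc_\g(\s)=\dim\ker(\ad w)-\dim\ker(\ad w-2)$ does not depend on the $y_i$. By (\ref{eq cm}), neither does $\dim\lc_\h(\s)$. So it suffices to find an element of $\h\setminus\z(\g)$ which kills a non-zero vector in each $\g_{\lambda_i}$.

By assumption $\lk=\lc_\h(\la)$ is not abelian. Let $\lt\subset\lk$ be maximal abelian, and take simple roots for $(\lt\oplus\la)^\C$ compatible with the $\lambda_i$. They are partitioned into the set $\Pi_0\neq\emptyset$ of simple roots of $\lk^\C$ and the sets $\Pi_i$ of those restricting to $\lambda_i$. Each root in $\g_{\lambda_i}^\C$ is one element of $\Pi_i$ plus a sum of elements of $\Pi_0$. Let $\eta\in i\lt$ be the semisimple element of a principal $\sll_2$-triple of $\lk^\C$, so that $\beta(\eta)=2$ for $\beta\in\Pi_0$. Choose $s\in i\lt\oplus\la$ by prescribing the values of the simple roots:
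\begin{itemize}
\item on $\Pi_0$, and on each $\Pi_i$ with only one element, let $\beta(s)=\beta(\eta)$;
\item on each other $\Pi_i$, let one root vanish at $s$, and adjust another so that $\tr(\ad s|\g^\C_{\lambda_i})=0$.
\end{itemize}
As $\lk$ preserves an inner product on $\g_{\lambda_i}$, its elements have trace zero there. So $\ad s$ has trace zero on every $\g^\C_{\lambda_i}$, and the $\la$-component of $s$ is killed by every $\lambda_i$. We discard this central component. Then $is\in\h$, and $is$ is not central since $\Pi_0\neq\emptyset$.

If $|\Pi_i|>1$, then $\ad s$ has a kernel on $\g^\C_{\lambda_i}$ by construction. If $|\Pi_i|=1$, then $s$ acts there as $\eta$, whose lowest eigenvalue is simple. The largest irreducible summand of the orthogonal $\sll_2$-module $\g^\C_{\lambda_i}$ thus occurs only once. It is therefore orthogonal, hence of odd dimension, and again there is a kernel. As $\ad(is)$ is real, these kernels contain non-zero real vectors.
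\end{proof}

\section{The Kostant--Rallis slice}\label{sec slice}

By Chevalley's restriction theorem \cite[Ch.~II, \S5]{Hel},
$$
\C[\m^\C]^{H^\C}\cong\C[\la^\C]^{W(\la)}.
$$
The components of $H$ play no role here, since the centraliser of $\la$ meets all of them \cite[VII.5]{K}. This ring is freely generated by homogeneous elements $p_1,\dots,p_a$. Their degrees $m_i$ are such that $\sum(m_i-1)$ is the number of reflections in $W(\la)$, and their differentials are independent off the root hyperplanes \cite[Ch.~3]{Hu}.

An element $v\in\m^\C$ is \textbf{regular} if $\dim\lc_{\m^\C}(v)=a$. Put $S=\lc_{\m^\C}(e)$. The next result is due to Kostant and Rallis \cite{KR}. For completeness we prove it, by the classical Jacobian argument.

\begin{prop}\label{slice}
We have $S=\lc_{\tg^\C}(e)$. One can choose the $p_i$, and a basis $e_1,\dots,e_a$ of $S$ with $e_i$ of weight $m_i-1$, so that
\begin{equation}\label{eq slice}
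p_i\Big(f+\sum_jt_je_j\Big)=t_i .
\end{equation}
Every $v\in f+S$ is regular and satisfies
\begin{equation}\label{eq transv}
\m^\C=[v,\h^\C]+S .
\end{equation}
\end{prop}

\begin{proof}
Choosing highest weight vectors in $\h^\C$ or $\m^\C$, split $\g^\C$ into $\theta$-stable irreducible $\s^\C$-modules. Each has odd dimension, and its weight vectors lie alternately in $\h^\C$ and $\m^\C$. The larger of its two $\theta$-eigenspaces contains the line $\ker e$. It also contains the line $\ker w$, because $w$ maps it to the smaller one. Hence $\dim S=\dim\lc_{\m^\C}(w)=a$. In $\tg^\C$ we have $\ker w=\la^\C$, so the same argument shows that $\lc_{\tg^\C}(e)$ is an $a$-dimensional subspace of $\m^\C$. It must be $S$.

For $v=f$, (\ref{eq transv}) is the $\m^\C$-part of $\g^\C=\operatorname{im}f\oplus\ker e$. The general case follows by descending induction on the weight, since $\ad(v-f)$ does not lower weights.

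Take a basis $e_j$ of $S$ with weights $n_j-1\geq0$, and let $P_i(t)=p_i(f+\sum t_je_j)$. Give $t_j$ degree $n_j$. Invariance under $\exp(\C x)$ shows that $P_i$ is homogeneous of degree $m_i$. Counting $\dim\tg$ by $\s$-modules and by roots gives $\sum(2n_j-1)=\sum(2m_i-1)$. So the Jacobian $\det(\partial P_i/\partial t_j)$ has degree $0$, that is, it is constant. At $w=f+e$ the $dp_i$ are independent and vanish on $[w,\h^\C]$, so by (\ref{eq transv}) the constant is not zero. The linear parts of the $P_i$ are therefore independent, and the $P_i$ freely generate the graded ring $\C[t]$. Taking as new generators the invariants that restrict to the $t_i$, we get (\ref{eq slice}).

The $dp_i$ are now independent at every $v\in f+S$, so $[v,\h^\C]$ has codimension exactly $a$ in $\m^\C$. Its orthogonal is $\lc_{\m^\C}(v)$.
\end{proof}

For $q\in Q$, the invariants $p_i\circ q$ and $p_i$ agree on $\la$, hence everywhere. So (\ref{eq slice}) also holds for $qf$ and the $qe_j$, with the same $p_i$.

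\section{Stability of $G$-Higgs bundles}\label{sec higgs}

Our conventions are those of \cite{GGM}. For $s\in i\h$, let $P_s\subset H^\C$ be the subgroup of those $h$ for which $e^{ts}he^{-ts}$ stays bounded as $t\to\infty$. Let $\lp_s$ be its Lie algebra, and $L_s\subset P_s$ the centraliser of $s$. One has $H^\C=HP_s$. Let $\m_s$ be the sum of the eigenspaces of $\ad s$ on $\m^\C$ with eigenvalue $\leq0$, and $\m_s^0$ the kernel.

Let $\sigma$ be a holomorphic reduction of $E$ to a $P_s$-bundle $E_\sigma$. We call $(s,\sigma)$ \textbf{admissible} for $(E,\varphi)$ if $\varphi$ lies in $E_\sigma(\m_s)\otimes L$. Its \textbf{degree} is
$$
\deg E(s,\sigma)=\frac{i}{2\pi}\int_XB(s,\Omega),
$$
where $\Omega$ is the curvature of any connection on $E_\sigma$.

\begin{defi}
Let $\zeta\in i\z(\h)$. The pair $(E,\varphi)$ is \textbf{$\zeta$-semistable} if
$$
\deg E(s,\sigma)\geq B(\zeta,s)
$$
for all admissible $(s,\sigma)$. It is \textbf{$\zeta$-stable} if, in addition, equality occurs only for $s\in\z(\g^\C)$. It is \textbf{$\zeta$-polystable} if it is $\zeta$-semistable and, in each case of equality, $E_\sigma$ reduces to an $L_s$-bundle $E'$ with $\varphi$ in $E'(\m_s^0)\otimes L$.
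\end{defi}

In \cite{GPR}, equality is allowed for every $s$ acting trivially on $\m$. This makes a difference only when $\g$ has a compact simple ideal, and then assertion 2 of the theorem requires the definition above.

The same notions apply to pairs in which $\m^\C$ is replaced by another representation $V$ of $H^\C$. We use the standard \textbf{smoothness criterion} (see \cite[Theorem 3.1]{BR} and \cite[\S3]{GGM}). Let $(E,\varphi)$ be stable, and suppose that each of its automorphisms is an element of $Z(H^\C)$ acting trivially on $V$. If the complex $E(\h^\C)\to E(V)\otimes L$ defined by $\varphi$ has $\mathbb{H}^2=0$, then $(E,\varphi)$ is a smooth point of the moduli space. On a curve, $\mathbb{H}^2$ is $H^1$ of the cokernel sheaf.

\section{The Hitchin--Kostant--Rallis section}\label{sec main}

Throughout this section $d_L>0$.

\subsection{Invariant line subbundles}
Let $V=\bigoplus_{j\in\Z}V_j$ be the weight decomposition of a finite dimensional representation of $\sll(2,\C)=\langle e,x,f\rangle$ with integer weights. Put
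$$
\cV=\bigoplus_jV_j\otimes L^j .
$$
Then $f$ defines a homomorphism $\cV\to\cV\otimes L$. A local frame of $L$ turns sections of $\cV$ into $V$-valued functions.

\begin{lm}\label{key}
Let $\psi:\cV\to\cV\otimes L$ be a homomorphism whose local matrices commute with $e$. Let $\ell\subset\cV$ be a line subbundle with $(f+\psi)\ell\subset\ell\otimes L$, and let $j$ be the least index for which the projection $\ell\to V_j\otimes L^j$ is not zero. Then
$$
\deg\ell\leq j\,d_L\leq0 .
$$
If $\deg\ell=0$, then $\ell$ is spanned by a constant $\sll(2,\C)$-invariant vector.
\end{lm}

\begin{proof}
The non-zero projection gives $\deg\ell\leq jd_L$. Let $v=v_j+v_{j+1}+\cdots$ be a local generator of $\ell$. For some function $\mu$,
\begin{equation}\label{eq eigen}
fv=(\mu-\psi)v .
\end{equation}
An endomorphism commuting with $e$ is a sum of highest weight vectors of $\operatorname{End}V$, so $\mu-\psi$ does not lower weights. The part of weight $j-1$ in (\ref{eq eigen}) is thus $fv_j=0$, and hence $j\leq0$.

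Suppose $\deg\ell=0$. Then $j=0$, and the non-zero map $\ell\to V_0\otimes\cO$ shows that $\ell$ is trivial. Take $v$ to be a global generator. Then $v_0$ is constant. It has weight zero and is killed by $f$, so it is invariant. If $v\neq v_0$, let $k>0$ be least with $v_k\neq0$. By (\ref{eq eigen}), $fv_k$ is the part of weight $k-1$ of $(\mu-\psi)v_0$, a vector killed by $e$. So $efv_k=0$. This is impossible, as $ef$ is injective on $V_k$ for $k>0$.
\end{proof}

\subsection{The Higgs bundles of the slice}
Assume (I) and fix a square root $L^{1/2}$. Let $E$ be the $H^\C$-bundle obtained from the frame bundle of $L^{1/2}$ through the cocharacter $t\mapsto t^{2x}$. We always use the local trivialisations of $E$ given by frames of $L^{1/2}$. For a tensor construction $V$ on $\g^\C$, we have $E(V)=\cV$. So each $\gamma=(\gamma_i)\in B_L(G)$ defines a Higgs field
$$
\Phi_\gamma=f+\sum_i\gamma_ie_i\in H^0(X,E(\m^\C)\otimes L),
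$$
and Lemma \ref{key} applies to its action on $E(V)$.

Suppose $s\in i\h$ commutes with $\s$. Then it commutes with $S\subset\tg^\C$, by Lemma \ref{centraliser}. So the transition functions of $E$ lie in $L_s$, and $\Phi_\gamma$ has values in $\m_s^0$. The resulting reduction to $P_s$ will be called the \textbf{constant reduction}. It is admissible, and has degree
$$
d_LB(s,x)=\tfrac12d_LB(s,[e,f])=\tfrac12d_LB([s,e],f)=0 .
$$

\begin{prop}\label{reductions}
Let $(s,\sigma)$ be admissible for $(E,\Phi_\gamma)$, and put $\delta=\deg E(s,\sigma)$.
\begin{enumerate}
\item[1.] $\delta\geq0$.
\item[2.] If $\delta=0$, then, after conjugating $(s,\sigma)$ by an element of $H$, the element $s$ commutes with $\s$ and $\sigma$ is the constant reduction.
\item[3.] If $x\in i\z(\h)$, then $|B(qx,s)|\leq\delta/d_L$ for all $q\in Q$. If $H$ fixes $x$, then also $B(x,s)\geq0$.
\end{enumerate}
\end{prop}

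\begin{proof}
We first express $\delta$ through line bundles, in the usual way. On a simple ideal $\lf$ of $\g^\C$, the form $B$ is a positive multiple of the Killing form, both being negative definite on $\lf\cap(\h\oplus i\m)$. Let $\mu_1<\dots<\mu_n$ be the eigenvalues of $\ad s$ on $\lf$, and let $F_k$ be the sum of the first $k$ eigenspaces. It is preserved by $P_s$ and by $\m_s$. For $\xi\in\lp_s$, summation by parts gives
$$
\tr(\ad s\ad\xi\,|\,\lf)=-\sum_{k<n}(\mu_{k+1}-\mu_k)\tr(\ad\xi\,|\,F_k).
$$
Let $F$ run over these $F_k$ with $k<n$, for all $\lf$, and let $s_0$ be the component of $s$ in $\z(\g^\C)$. We obtain constants $c_F>0$ such that
\begin{equation}\label{eq B}
B(s,\xi)=B(s_0,\xi)-\sum_Fc_F\tr(\ad\xi\,|\,F),\qquad\xi\in\lp_s .
\end{equation}
The form $B(s_0,\cdot)$ is $H^\C$-invariant, so its contribution to $\delta$ can be computed on $E$. It is $d_LB(s_0,x)=0$. Hence
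$$
\delta=-\sum_Fc_F\deg\ell_F,\qquad\text{where }\ \ell_F=\det E_\sigma(F)\subset E(\Lambda^{\dim F}\g^\C).
$$
By admissibility each $\ell_F$ is $\Phi_\gamma$-invariant, and Lemma \ref{key} gives 1.

If $\delta=0$, the lemma shows that each $\ell_F$ is a constant line killed by $\s$. In our trivialisations the values of $\sigma$ are cosets $hP_s$ with $h\in H$, and the corresponding fibre of $\ell_F$ is $\det(\Ad(h)F)$. Conjugate so that one of these values is $P_s$. Then $\ell_F=\det F$ everywhere, so every $F$ is preserved by $\s$ and by every $h$ that occurs. For the Hermitian product $-B(u,\theta\bar v)$, the operator $\ad s$ is self-adjoint, $\ad\s$ is closed under adjoints, and $\Ad(h)$ is unitary. Hence $\s$ and these $h$ preserve the eigenspaces of $\ad s$. They act trivially on the centre, so they centralise $s$. This proves 2.

For 3, note that $qx\in\z(\h^\C)\subset\lp_s$, and put $\nu_F=\tr(\ad qx\,|\,F)$. The part of $\z(\h)$ in a simple ideal of $\g$ has dimension at most one, so $H$ and $Q$ act on it by signs. Therefore $x$ acts on each fibre $\det(\Ad(h)F)$ of $\ell_F$ by $\pm\nu_F$. The index $j$ of Lemma \ref{key} is then $\pm\nu_F$, whence
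$$
d_L|\nu_F|\leq-\deg\ell_F .
$$
By (\ref{eq B}), $B(qx,s)=-\sum c_F\nu_F$, and the first inequality follows. If $H$ fixes $x$ and $q=1$, then $\nu_F=j\leq0$, which gives the second.
\end{proof}

For $q\in Q$, let $(E^q,\Phi^q_\gamma)$ be the Higgs bundle built in the same way from $qx$, $qf$ and the $qe_i$. For complex groups, the next statement should be compared with \cite{CS}.

\begin{prop}\label{isos}
Every local value $h\in H^\C$ of an isomorphism $(E^q,\Phi^q_\gamma)\to(E^{q'},\Phi^{q'}_\gamma)$ satisfies $q'^{-1}\Ad(h)q\in C$. Conversely, any such $h$ defines an isomorphism for all $\gamma$.
\end{prop}

\begin{proof}
Let $\sll(2,\C)$ act on $V=\operatorname{Hom}(\g^\C,\g^\C)$ through $q\rho'$ on the source and $q'\rho'$ on the target. Then $\cV=\operatorname{Hom}(E^q(\g^\C),E^{q'}(\g^\C))$, and the two Higgs fields induce on it an operator $f+\psi$ as in Lemma \ref{key}. An isomorphism $u$ gives a nowhere vanishing section $\Ad(u)$ of $\cV$ killed by this operator. It spans a line subbundle of degree zero, so it is constant and $\sll(2,\C)$-invariant. This says that $\Ad(u)q\rho'=q'\rho'$.

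Conversely, if $q'^{-1}\Ad(h)q\in C$, then $\Ad(h)q$ and $q'$ agree on $x$, $f$ and the $e_i$, by Lemma \ref{centraliser}.
\end{proof}

\subsection{The section and its properties}

\begin{thm}\label{main}
Let $(G,H,\theta,B)$ be strongly reductive and satisfy \textup{(I)}. Let $d_L>0$, and fix a square root of $L$. Let $\rho'(\alpha)\in i\z(\h)$ with $|\alpha|<d_L/2$. For each $q\in Q$, the map $\kappa_q(\gamma)=(E^q,\Phi^q_\gamma)$ is a section of
$$
h_L:\cM_L^{\rho'(\alpha)}(G)\to B_L(G),
$$
which depends only on the class of $q$ in $\Gamma^\theta/\Ad(H^\C)$. Moreover:
\begin{enumerate}
\item[1.] If $G$ is quasi-split, $\kappa_q(\gamma)$ is stable. It is a smooth point if also $Z(G)=Z_G(\g)$ and $d_L\geq2g-2$.
\item[2.] If $G$ is not quasi-split, $\kappa_q(\gamma)$ is strictly polystable.
\item[3.] $\Phi^q_\gamma$ is regular at every point of $X$.
\item[4.] $\kappa_q$ lifts to a section $\widehat\kappa_q$ with values in $\cM_L^{\rho'(\alpha)}(\TG)$.
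\item[5.] If $G$ is the split real form of a complex reductive group $G^\C$, $L=K$ and $\alpha=0$, then extending the structure group to $G^\C$ turns $\kappa_q$ into Hitchin's section.
\item[6.] If $q'\in\Ad(H^\C)\,q\,C$, then $\kappa_q=\kappa_{q'}$. Otherwise their images are disjoint. In particular there are $N$ disjoint sections if $G$ is quasi-split. For any $G$, the images of $\widehat\kappa_q$ and $\widehat\kappa_{q'}$ are disjoint whenever $q'\notin\Ad(H^\C)\,q$.
\end{enumerate}
If $H$ fixes $x$, the assertions on the single section $\kappa_1$ hold for all $\alpha<d_L/2$.
\end{thm}

\begin{proof}
\emph{Stability.} Let $(s,\sigma)$ be admissible for $\kappa_q(\gamma)$, of degree $\delta$. If $\alpha\neq0$, then $x$ and $qx$ lie in $i\z(\h)$. Proposition \ref{reductions}, applied to $q\rho'$, therefore gives in all cases
$$
\delta\geq0,\qquad |B(\rho'(\alpha),s)|\leq\frac{2|\alpha|}{d_L}\,\delta .
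$$
Thus $\delta\geq B(\rho'(\alpha),s)$, with equality exactly when $\delta=0$. If $H$ fixes $x$ and $q=1$, this conclusion holds for all $\alpha\leq0$ as well, since then $B(\rho'(\alpha),s)\leq0$.

Up to conjugation, the cases of equality are therefore precisely the constant reductions given by $s\in i\lc_\h(q\s)$. These come from reductions to $L_s$ with Higgs field in $\m^0_s$, so $\kappa_q(\gamma)$ is polystable. It is stable if and only if $\lc_\h(q\s)\subset\z(\g)$. By Lemma \ref{centraliser}, this happens if and only if $G$ is quasi-split.

The family $(E^q,\Phi^q_\gamma)$ depends algebraically on $\gamma$, so it defines a morphism to the moduli space. By Proposition \ref{slice}, this is a section of $h_L$ and 3 holds. By Proposition \ref{isos}, it depends only on the class of $q$.

\emph{Smoothness.} Assume all the hypotheses of 1. As $C=1$, Proposition \ref{isos} shows that an automorphism of $\kappa_q(\gamma)$ has values in the kernel of $\Ad$ on $H^\C$. This kernel is the complexification of $H\cap Z_G(\g)=H\cap Z(G)$, so it is central. The automorphism is then a holomorphic map from $X$ to an affine group, hence constant.

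Write $\m^\C=\m'\oplus\z_\m^\C$, with $\m'=\m^\C\cap[\g^\C,\g^\C]$. Since $H^\C$ acts trivially on $\z_\m^\C$, the moduli space is the product of $H^0(X,L)\otimes\z^\C_\m$ and the moduli space of pairs for $\m'$. The $e_i$ with $m_i\geq2$ lie in $\m'$, and by (\ref{eq cm}) the others lie in $\z_\m^\C$. So (\ref{eq transv}) shows that the cokernel of $E^q(\h^\C)\to E^q(\m')\otimes L$ is a quotient of $\bigoplus_{m_i\geq2}L^{m_i}$. Each summand has degree greater than $2g-2$. Hence $\mathbb{H}^2=0$, and the smoothness criterion applies.

\emph{Factorisations.} The elements $qx$, $qf$, $qe_i$ lie in $\tg^\C$, and the groups $\TG$ and $G$ share $\la$, $W(\la)$ and $S$. What we have proved, applied to $\TG$, gives a section $\widehat\kappa_q$ defined by the same formulas. Its extension to $G$ is $\kappa_q$, which is 4.

If $G$ is split, then $\tg=\g$. So $S$ is the whole centraliser of $e$ in $\g^\C$, its dimension is the rank, and $\s^\C$ is a principal three dimensional subalgebra of $\g^\C$. The invariants of $\g^\C$ and of $\m^\C$ are both identified with $\C[\la^\C]^{W(\la)}$. The formulas for $E^q$ and $\Phi^q_\gamma$ are then those by which Hitchin's section is defined \cite{Hi}. This is 5.

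\emph{The number of sections.} The assertions of 6 about the $\kappa_q$ follow from Proposition \ref{isos} and Lemma \ref{centraliser}. If the images of $\widehat\kappa_q$ and $\widehat\kappa_{q'}$ meet, the same proposition for $\TG$ gives $h\in\THo^\C$ with $c=q'^{-1}\Ad(h)q\in C$. The element $c$ lies in the connected subgroup of $\Gamma$ with Lie algebra $\ad\tg^\C$, and is central there because it fixes $\tg$. So it lies in the maximal torus $\exp(\ad\la^\C)$. As it fixes every $y_i$, we get $c=1$ and $q'=\Ad(h)q$.
\end{proof}

\subsection{Necessity of the hypotheses}\label{sec sharp}
Take $G=\SO_0(1,2)$, for which $N=2$. A Higgs bundle is a triple $(M,\beta_+,\beta_-)$, where $M$ is a line bundle and $\beta_\pm\in H^0(X,M^{\pm1}\otimes L)$. The Hitchin map is $\beta_+\beta_-$, and the Higgs field is everywhere regular when $\beta_+$ and $\beta_-$ have no common zero. Over $0$ this leaves only $(L,0,1)$ and $(L^{-1},1,0)$. Since $\deg M$ is constant along a section, the only possible sections with property 3 are
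$$
\gamma\mapsto(L,\gamma,1),\qquad\gamma\mapsto(L^{-1},1,\gamma).
$$

\begin{rk}[The parameter]
Testing with $s=\pm x$ shows that $(L,0,1)$ is polystable only for $\alpha<d_L/2$, and $(L^{-1},1,0)$ only for $\alpha>-d_L/2$. So both sections exist only if $|\alpha|<d_L/2$, which forces $d_L>0$.
\end{rk}

\begin{rk}[Integrability]
For the connected $n$-fold cover of $\SO_0(1,2)$, the bundle $M$ must have an $n$-th root. If $n\nmid d_L$, no section has property 3, so (I) cannot simply be omitted. On the other hand, if $\exp(2\pi in\,qx)=1$ for all $q$, the proof above works unchanged with an $n$-th root of $L$ in place of the square root.
\end{rk}

\begin{rk}[The count]
For $G=\SO_0(1,4)$ we have $\Gamma^\theta\cong\mathrm{O}(4,\C)$, so $N=2$, and $\TG=\SO_0(1,2)$. The element $\operatorname{diag}(1,-1,1,-1)$ of $H=\SO(4)$ normalises $\TG$ and exchanges the two sections above. So $G$ has exactly one section with properties 3 and 4. In general, Theorem \ref{main} gives $[\Gamma^\theta:\Ad(H^\C)\,C]$ distinct sections. The related count of regular nilpotent orbits in $\m^\C$ is due to Sekiguchi \cite{Sek}; see also \cite{HM}.
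\end{rk}

\begin{thebibliography}{GGM}

\bibitem[BD]{BD} A. Beilinson and V. Drinfeld, \emph{Opers}, arXiv:math/0501398.

\bibitem[BR]{BR} I. Biswas and S. Ramanan, \emph{An infinitesimal study of the moduli of Hitchin pairs}, J. London Math. Soc. (2) \textbf{49} (1994), 219--231.

\bibitem[CS]{CS} B. Collier and A. Sanders, \emph{$(G,P)$-opers and global Slodowy slices}, Adv. Math. \textbf{377} (2021), 107490.

\bibitem[FZ]{FZ} A. Fernandez Herrero and S. Zhang, \emph{Semistable Non Abelian Hodge theorem in positive characteristic}, arXiv:2310.09923.

\bibitem[GGM]{GGM} O. Garc\'ia-Prada, P. B. Gothen and I. Mundet i Riera, \emph{The Hitchin--Kobayashi correspondence, Higgs pairs and surface group representations}, arXiv:0909.4487.

\bibitem[GPR]{GPR} O. Garc\'ia-Prada, A. Pe\'on-Nieto and S. Ramanan, \emph{Higgs bundles for real groups and the Hitchin--Kostant--Rallis section}, arXiv:1511.02611. Comparisons refer to the version dated 12 February 2016.

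\bibitem[HM]{HM} T. Hameister and B. Morrissey, \emph{The Hitchin fibration for symmetric pairs}, arXiv:2407.00961.

\bibitem[He]{Hel} S. Helgason, \emph{Groups and geometric analysis}, Academic Press, 1984.

\bibitem[Hi]{Hi} N. J. Hitchin, \emph{Lie groups and Teichm\"uller space}, Topology \textbf{31} (1992), 449--473.

\bibitem[Hu]{Hu} J. E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem[Kn]{K} A. W. Knapp, \emph{Lie groups beyond an introduction}, 2nd ed., Birkh\"auser, 2002.

\bibitem[Ko]{Kos} B. Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. \textbf{85} (1963), 327--404.

\bibitem[KR]{KR} B. Kostant and S. Rallis, \emph{Orbits and representations associated with symmetric spaces}, Amer. J. Math. \textbf{93} (1971), 753--809.

\bibitem[Se]{Sek} J. Sekiguchi, \emph{The nilpotent subvariety of the vector space associated to a symmetric pair}, Publ. Res. Inst. Math. Sci. \textbf{20} (1984), 155--212.

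\end{thebibliography}

\end{document}
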